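\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{\mathbb{R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\artanh}{\operatorname{artanh}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[A spinorial drift-diffusion model for graphene]{A short existence proof
for a spinorial drift-diffusion model for graphene}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the existence and uniqueness theorem of Zamponi and
J\"ungel for a spinorial drift-diffusion model for graphene. The equation for the
spin vector is rewritten in terms of helical derivatives. In this form, the modulus
of the spin vector is seen to be a subsolution of the linear equation for the particle
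density, and the bound of the former by the latter is obtained from one energy
estimate. Neither higher regularity of the density nor a preliminary $L^\infty$
estimate of the spin vector is needed. The exponential decay of the spin vector is
recovered from the same inequality.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Electrons in graphene carry a pseudo-spin, which comes from the two sublattices of
the crystal and is coupled to their momentum. A macroscopic description of their
transport therefore involves a spin vector $\vec n=(n_1,n_2,n_3)$ in addition to the
particle density $n_0$. These quantities are the Pauli components of a Hermitian
$2\times2$ matrix with eigenvalues $n_0\pm|\vec n|$, and this matrix is positive
definite exactly when $|\vec n|<n_0$.

Zamponi and J\"ungel \cite{ZaJu13} derived two diffusion models for $(n_0,\vec n)$
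from a Wigner equation; see also the thesis \cite{Zam13}. In the first one, called
QSDE1, the density and the electric potential $V$ solve the usual
drift-diffusion-Poisson system, which was analyzed in \cite{Gaj85}. The spin vector
solves a quasilinear cross-diffusion system whose coefficients are defined only for
$|\vec n|/n_0<1$. Related spin-vector models for semiconductors were studied
in \cite{HoJu19,JNS15,Zam14}. In \cite{HoJu19,JNS15}, pointwise bounds come from
splitting $\vec n$ along a given magnetization. No such direction is present in QSDE1.

The main analytical result of \cite{ZaJu13}, Theorem~3 there, states that QSDE1 has
a global weak solution with $\sup|\vec n|/n_0<1$, and that solutions whose spin vector
lies in $L^\infty(0,T;W^{1,4}(\Omega))^3$ are unique. In its proof, a truncated system is
solved by a fixed-point argument, and the truncation is then removed in three stages.
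First, the regularity $n_0\in L^\infty(0,T;H^2(\Omega))$ is derived. Second, $\vec n$ is
bounded by means of an equation for $(1+|\vec n|^2)^{1/2}$. Third, an equation for
$1-|\vec n|^2/n_0^2$ is computed, whose drift $\na\log n_0$ is controlled by the
$H^2$ regularity and the Gagliardo-Nirenberg inequality. We know of no other proof.

In this note, we replace these three stages by a single estimate. Let
$\vec e_1,\vec e_2,\vec e_3$ be the standard basis of $\R^3$, let $\pa_3=0$, and set
\begin{equation}\label{D}
  D_s\vec n = \pa_s\vec n - \vec e_s\wedge\vec n, \quad s=1,2,3.
\end{equation}
We observe that the flux and source terms of the spin equation combine to
\begin{equation}\label{helical}
  \pa_t\vec n = \sum_{s=1}^3 D_s\big(D_s\vec n + \vec n\,\pa_s V
  + \vec b\wedge D_s\vec n\big),
\end{equation}
where $\vec b$ is parallel to $\vec n$. Neither the cross product in \eqref{D} nor the
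one in \eqref{helical} can increase the length of $\vec n$, and formally
$$
  \pa_t|\vec n| \le \diver(\na|\vec n| + |\vec n|\na V).
$$
For a constant $\kappa$, the function $\kappa n_0$ satisfies the same relation with
equality. So we estimate the \emph{difference} $|\vec n|-\kappa n_0$ instead of the
quotient $|\vec n|/n_0$. The singular drift $\na\log n_0$ then never appears, and
Gronwall's lemma shows that $|\vec n|\le\kappa n_0$ persists in time. This proves the
theorem of \cite{ZaJu13} in full, under weaker hypotheses (Theorem~\ref{thm.main}).
The same inequality yields the decay estimates of that paper without the spectral
argument used there.

The tools that we combine are known. The operators \eqref{D} are the helical
derivatives used by Melcher \cite{Mel14} for chiral magnets; their calculus is developed
in \cite{DIP20}. Covariant derivatives of this kind are familiar in the physics of
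spin diffusion \cite{ToSh09}. The passage from $\vec n$ to $|\vec n|$ is a
version of Kato's inequality \cite{Kat72}. Testing an equation with the deviation from
a convex set is a standard way to prove invariance of that set; see
\cite{ADO14,Ces23}. The fixed-point construction and the uniqueness
estimate are streamlined versions of those in \cite{ZaJu13}. Our contribution is the
form \eqref{helical} of QSDE1 and the resulting comparison argument.

Section \ref{sec.model} contains the model and the two algebraic lemmas on which the
argument rests. Existence, uniqueness, and decay are proved in Section \ref{sec.anal}.
No result of \cite{ZaJu13} is used; the numbering of its statements refers to the
arXiv version.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The model}\label{sec.model}

\subsection{Model equations}\label{sec.eqs}

Let $\Omega\subset\R^2$ be a bounded domain of class $C^{1,1}$, $T>0$, and
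$\Omega_T=\Omega\times(0,T)$. Repeated indices are summed from $1$ to $3$, and $\na$ is
read as $(\pa_1,\pa_2,0)$ when it is combined with vectors of $\R^3$. In vector
notation, the model QSDE1 of \cite{ZaJu13} is
\begin{align}
  & \pa_t n_0 = \diver(\na n_0+n_0\na V), \label{eq.n0} \\
  & -\lambda_D^2\Delta V = n_0-C(x), \label{eq.V} \\
  & \pa_t\vec n = \pa_s\vec J_s + \vec F \quad\mbox{in }\Omega_T, \label{eq.n}
\end{align}
where $\lambda_D>0$ is the Debye length, $C$ is the doping profile, and
\begin{equation}\label{JF}
\begin{aligned}
  \vec J_s &= \pa_s\vec n + \vec b\wedge\pa_s\vec n + \vec n\,\pa_s V
  - 2\vec e_s\wedge\vec n + n_s\vec b - (\vec b\cdot\vec n)\vec e_s, \\
  \vec F &= \vec n\wedge\na V - 2\vec n + b_s\pa_s\vec n - \vec b\,\diver\vec n.
\end{aligned}
\end{equation}
The coefficient is $\vec b=\vec b[\vec n/n_0]$, where, with a constant $\lambda>0$,
$$
  \vec b[\vec v] = \lambda\frac{\vec v}{|\vec v|^2}
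  \left(1-\frac{|\vec v|}{\artanh|\vec v|}\right), \quad 0<|\vec v|<1,
  \qquad \vec b[0]=0.
$$
With $g(r)=\sum_{k\ge0}r^k/(2k+3)$, we have
$\vec b[\vec v]=\lambda g(|\vec v|^2)\vec v/(1+|\vec v|^2g(|\vec v|^2))$. Thus
$\vec b[\vec v]$ is parallel to $\vec v$ and smooth in the open unit ball. No other
property of this function will be needed. The boundary and initial conditions are
\begin{align}
  n_0=n_D,\quad V=V_D\quad\mbox{on }\pa\Omega\times(0,T),
  &\qquad n_0(0)=n_I^0, \label{bic.n0} \\
  \vec n=0\quad\mbox{on }\pa\Omega\times(0,T),
  &\qquad \vec n(0)=\vec n_I. \label{bic.n}
\end{align}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\langle\cdot,\cdot\rangle$ for
the pairing of $H^{-1}(\Omega)$ and $H_0^1(\Omega)$, and $u^\pm=\max\{\pm u,0\}$.
The letter $c$ denotes a generic constant. The space
$$
  W = L^2(0,T;H_0^1(\Omega))\cap H^1(0,T;H^{-1}(\Omega))
$$
embeds continuously into $C^0([0,T];L^2(\Omega))$ and, by the Aubin-Lions lemma
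\cite{Sim87}, compactly into $L^2(\Omega_T)$. Given $(n_0,V)$, a \emph{weak solution}
to \eqref{eq.n}, \eqref{bic.n} is a function $\vec n\in W^3$ with
$\vec n(0)=\vec n_I$ and $\sup_{\Omega_T}|\vec n|/n_0<1$ such that, for a.e.\ $t$,
\begin{equation}\label{weak}
  \langle\pa_t\vec n,\vec z\rangle
  + \int_\Omega(\vec J_s\cdot\pa_s\vec z-\vec F\cdot\vec z)dx = 0
  \quad\mbox{for all }\vec z\in H_0^1(\Omega)^3.
\end{equation}

\subsection{Helical form of the spin equation}\label{sec.hel}

In this subsection, time is fixed, $\na V$ is bounded, $\vec n\in H^1(\Omega)^3$, and
$\vec b\in L^\infty(\Omega)^3$ is any field with $\vec b\wedge\vec n=0$. We define
$\vec J_s$ and $\vec F$ by \eqref{JF} and put
\begin{equation}\label{K}
  \vec K_s = D_s\vec n + \vec n\,\pa_s V + \vec b\wedge D_s\vec n.
\end{equation}
The first lemma says that \eqref{eq.n} and \eqref{helical} have the same weak
formulation.

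\begin{lemma}\label{lem.hel}
For all $\vec z\in H_0^1(\Omega)^3$,
$$
  \int_\Omega(\vec J_s\cdot\pa_s\vec z-\vec F\cdot\vec z)dx
  = \int_\Omega\vec K_s\cdot D_s\vec z\,dx.
$$
\end{lemma}

\begin{proof}
Since $\vec b\wedge\vec n=0$, we have
$\vec b\wedge(\vec e_s\wedge\vec n)=(\vec b\cdot\vec n)\vec e_s-n_s\vec b$, and
therefore $\vec K_s=\vec J_s+\vec e_s\wedge\vec n$. Expanding the double cross
products gives
$$
  \vec e_s\wedge D_s\vec n = \curl\vec n+2\vec n, \qquad
  \vec e_s\wedge(\vec b\wedge D_s\vec n) = \vec b\,\diver\vec n-b_s\pa_s\vec n,
$$
so that $\vec e_s\wedge\vec K_s=\curl\vec n-\vec F$. Consequently,
$$
  \vec K_s\cdot D_s\vec z
  = \vec K_s\cdot\pa_s\vec z + (\vec e_s\wedge\vec K_s)\cdot\vec z
  = \vec J_s\cdot\pa_s\vec z - \vec F\cdot\vec z
  + \pa_s\big((\vec e_s\wedge\vec n)\cdot\vec z\big),
$$
and the last term has integral zero.
\end{proof}

The second lemma is the weak form of the subsolution property of $|\vec n|$.

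\begin{lemma}\label{lem.kato}
Let $\vec z\in H^1(\Omega)^3$ be of the form $\vec z=\theta\vec n$ with a function
$\theta\ge0$. Then
$$
  \vec K_s\cdot D_s\vec z \ge (\na|\vec n|+|\vec n|\na V)\cdot\na|\vec z|
  \quad\mbox{a.e.\ in }\Omega.
$$
\end{lemma}

\begin{proof}
Recall that the derivatives of two Sobolev functions agree a.e.\ where the functions
agree. Hence both sides vanish a.e.\ on $\{\vec n=0\}$, and it suffices to consider
the sets $\{|\vec n|>\eps\}$, $\eps>0$. There, $\vec n=|\vec n|\vec\nu$ and
$\vec z=|\vec z|\vec\nu$, where $\vec\nu=\vec n/\max\{|\vec n|,\eps\}\in H^1(\Omega)^3$.
The product rule and $\vec b\wedge\vec\nu=0$ yield
$$
  D_s\vec z = (\pa_s|\vec z|)\vec\nu + |\vec z|D_s\vec\nu, \qquad
  \vec K_s = (\pa_s|\vec n|+|\vec n|\pa_s V)\vec\nu
  + |\vec n|(D_s\vec\nu+\vec b\wedge D_s\vec\nu).
$$
On this set $|\vec\nu|=1$, so for each $s$ the vectors $\vec\nu$, $D_s\vec\nu$, and
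$\vec b\wedge D_s\vec\nu$ are mutually orthogonal. Thus the left-hand side of the
asserted inequality exceeds the right-hand side by
$|\vec n||\vec z|\,D_s\vec\nu\cdot D_s\vec\nu\ge0$.
\end{proof}

The choice $\vec z=\vec n$, $\vec b=0$, $V=0$ gives the usual Kato inequality
\begin{equation}\label{kato}
  \big|\na|\vec n|\big| \le |D\vec n| := (D_s\vec n\cdot D_s\vec n)^{1/2}.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Analysis of the model}\label{sec.anal}

\subsection{Standard tools}\label{sec.tools}

The facts collected here do not depend on the model. We include their proofs for
completeness. The first one is the usual existence result for parabolic systems with
bounded coefficients.

\begin{lemma}\label{lem.ex}
For $\rho\in L^2(\Omega_T)^N$, let $A_\rho\in L^\infty(\Omega_T)^{3N\times3N}$ and
$f_\rho\in L^2(0,T;H^{-1}(\Omega))^N$ be bounded in these spaces uniformly in $\rho$.
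Assume that $A_\rho(0,\xi)\cdot(0,\xi)\ge|\xi|^2$ for $\xi\in\R^{2N}$, and that
$A_\rho$ and $f_\rho$ depend continuously on $\rho$ in the norms of $L^2(\Omega_T)$ and
$L^2(0,T;H^{-1}(\Omega))$, respectively. Set
$a_\rho(u,z)=\int_\Omega A_\rho(u,\na u)\cdot(z,\na z)dx$. Then, for each
$u_I\in L^2(\Omega)^N$, there is $u\in W^N$ which satisfies
\begin{equation}\label{lin}
  u(0)=u_I, \qquad \langle\pa_t u,z\rangle + a_\rho(u,z) = \langle f_\rho,z\rangle
  \quad\mbox{for }z\in H_0^1(\Omega)^N\mbox{ and a.e.\ }t,
\end{equation}
with $\rho=u$.
\end{lemma}

\begin{proof}
The forms $a_\rho$ are uniformly bounded on $H_0^1(\Omega)^N$, and Young's inequality
gives $a_\rho(u,u)\ge\frac12\|u\|_{H^1}^2-c\|u\|_2^2$. Under these two conditions,
Lions' theorem \cite[Chapter 23]{Zei90} provides a unique solution $S(\rho)\in W^N$ to
the linear problem \eqref{lin}, with norm bounded independently of $\rho$. Hence $S$
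maps $L^2(\Omega_T)^N$ into a compact subset of itself.

Let $\rho_k\to\rho$. For $z\in L^2(0,T;H_0^1(\Omega))^N$, dominated convergence shows
that $A_{\rho_k}^\top(z,\na z)\to A_\rho^\top(z,\na z)$ in $L^2(\Omega_T)$. So every
weak limit point of $S(\rho_k)$ in $W^N$ solves \eqref{lin} and equals $S(\rho)$.
By compactness, $S(\rho_k)\to S(\rho)$ in $L^2(\Omega_T)^N$. Thus $S$ is continuous,
and Schauder's theorem gives a fixed point.
\end{proof}

The second fact justifies all nonlinear test functions used below.

\begin{lemma}\label{lem.chain}
Let $U_0\subset U\subset\R^N$ be closed convex sets. Let $H$ be of class $C^1$ near $U$,
with a gradient $H'$ that is Lipschitz on $U$ and zero on $U_0$. Suppose that
$u\in L^2(0,T;H^1(\Omega))^N\cap C^0([0,T];L^2(\Omega))^N$ has values in $U$ and boundary
values in $U_0$, and that $\pa_t u\in L^2(0,T;H^{-1}(\Omega))^N$. Then
$H'(u)\in L^2(0,T;H_0^1(\Omega))^N$, the function $t\mapsto\int_\Omega H(u)dx$ is
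absolutely continuous on $[0,T]$, and its derivative is $\langle\pa_t u,H'(u)\rangle$.
\end{lemma}

\begin{proof}
Let $u_\eps$ be the mollification of $u$ in time. By convexity, it has values in $U$ and
boundary values in $U_0$. Hence $H'(u_\eps)$, like $H'(u)$, has zero trace, and the
formula holds for $u_\eps$. Locally in time, $\pa_t u_\eps\to\pa_t u$ strongly in
$L^2(H^{-1})$, while $H'(u_\eps)$ is bounded in $L^2(H_0^1)$ and tends to $H'(u)$ in
$L^2(L^2)$, hence weakly in $L^2(H_0^1)$. We can therefore pass to the limit in the
time-integrated formula. It extends to the endpoints since $u$ is continuous with
values in $L^2(\Omega)^N$.
\end{proof}

Finally, let $\na V\in L^\infty(\Omega_T)$. We shall meet several functions $w$ such that
\begin{equation}\label{gron}
  \frac12\,\frac{d}{dt}\int_\Omega w^2dx \le -\int_\Omega(\na w+w\na V)\cdot\na w\,dx,
  \qquad w(0)=0.
\end{equation}
The right-hand side is at most $\frac14\|\na V\|_{L^\infty(\Omega_T)}^2\|w\|_2^2$, so
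\emph{\eqref{gron} implies that $w=0$}, by Gronwall's lemma.

\subsection{Existence of solutions}\label{sec.ex}

All that we need to know about the density and the potential is that $n_0$ is a weak
solution to \eqref{eq.n0} with $n_0(0)=n_I^0$ and
\begin{equation}\label{hyp}
\begin{gathered}
  n_0\in L^2(0,T;H^1(\Omega))\cap C^0([0,T];L^2(\Omega)), \quad
  \pa_t n_0\in L^2(0,T;H^{-1}(\Omega)), \\
  \delta:=\inf_{\Omega_T}n_0>0, \quad \na V\in L^\infty(\Omega_T).
\end{gathered}
\end{equation}
These properties are among the hypotheses of \cite[Theorem 3]{ZaJu13}, where $(n_0,V)$
is the solution described in Theorem~2 of that paper. To make the presentation
self-contained, we first construct such a pair. The result is classical \cite{Gaj85};
we truncate the Poisson equation as in \cite{JNS15} and use barriers of the type
employed in \cite{ZaJu13}.

\begin{proposition}\label{prop.n0}
Let $n_D\in H^1(0,T;H^1(\Omega))\cap L^\infty(\Omega_T)$,
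$V_D\in L^\infty(0,T;W^{2,q}(\Omega))$ with $2<q<\infty$, and $n_I^0$,
$C\in L^\infty(\Omega)$ with $C\ge0$. Set
$$
  m = \min\Big\{\inf_{\pa\Omega\times(0,T)}n_D,\ \inf_\Omega n_I^0\Big\}, \quad
  M = \max\Big\{\sup_{\pa\Omega\times(0,T)}n_D,\ \sup_\Omega n_I^0,\ \sup_\Omega C\Big\},
$$
and assume that $m>0$. Then \eqref{eq.n0}, \eqref{eq.V}, \eqref{bic.n0} has exactly one
weak solution with $n_0-n_D\in W\cap L^\infty(\Omega_T)$. It satisfies \eqref{hyp} and
$me^{-\mu t}\le n_0\le M$, where $\mu=m/\lambda_D^2$.
\end{proposition}

\begin{proof}
Put $[r]=\min\{r^+,M\}$. For $\rho\in L^2(\Omega_T)$, let $V_\rho$ solve
$-\lambda_D^2\Delta V_\rho=[\rho+n_D]-C$ with $V_\rho=V_D$ on $\pa\Omega$. The elliptic
estimate $\|\phi\|_{W^{2,q}}\le c\|\Delta\phi\|_q$ for $\phi\in H_0^1(\Omega)$
\cite[Theorem 9.15, Lemma 9.17]{GiTr01} and the embedding
$W^{2,q}(\Omega)\hookrightarrow W^{1,\infty}(\Omega)$ bound $\na V_\rho$ uniformly in
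$L^\infty(\Omega_T)$. Moreover,
$\|\na(V_\rho-V_{\tilde\rho})\|_2\le c\|\rho-\tilde\rho\|_2$. We apply
Lemma~\ref{lem.ex} with $u_I=n_I^0-n_D(0)$ and
$$
  a_\rho(u,z)=\int_\Omega(\na u+u\na V_\rho)\cdot\na z\,dx, \quad
  f_\rho=\diver(\na n_D+n_D\na V_\rho)-\pa_t n_D.
$$
Then $n_0=u+n_D$ and $V=V_u$ solve the problem with $[n_0]$ in place of $n_0$ in
\eqref{eq.V}.

For a smooth function $\ell(t)$, the difference $v=n_0-\ell$ satisfies
$$
  \pa_t v-\diver(\na v+v\na V) = h := -\ell'-\lambda_D^{-2}\ell\,([n_0]-C).
$$
If $\ell=M$, then $h\le0$ on $\{v>0\}$, and testing with $v^+$ gives \eqref{gron} for
$w=v^+$. If $\ell=me^{-\mu t}$, then $h=\lambda_D^{-2}\ell\,(m-[n_0]+C)\ge0$ on
$\{v<0\}$, and testing with $-v^-$ gives \eqref{gron} for $w=v^-$. This proves both
bounds, and hence $[n_0]=n_0$.

If $(\tilde n_0,\tilde V)$ is another bounded solution, then $y=n_0-\tilde n_0$
satisfies $\|\na(V-\tilde V)\|_2\le c\|y\|_2$ and
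$$
  \frac12\,\frac{d}{dt}\|y\|_2^2+\|\na y\|_2^2
  = -\int_\Omega\big(y\na V+\tilde n_0\na(V-\tilde V)\big)\cdot\na y\,dx
  \le c\|y\|_2\|\na y\|_2.
$$
Young's inequality and Gronwall's lemma show that $y=0$.
\end{proof}

We come to the main theorem.

\begin{theorem}\label{thm.main}
Let $(n_0,V)$ be a weak solution to \eqref{eq.n0} with $n_0(0)=n_I^0$ which satisfies
\eqref{hyp}. Let $\vec n_I\in L^2(\Omega)^3$ and $0<\kappa<1$ be such that
$|\vec n_I|\le\kappa n_I^0$ in $\Omega$. Then \eqref{eq.n}, \eqref{bic.n} has a weak
solution $\vec n\in W^3$ with
\begin{equation}\label{cone}
  |\vec n|\le\kappa n_0\quad\mbox{a.e.\ in }\Omega_T.
\end{equation}
Moreover, if some weak solution has its gradient in $L^4(\Omega_T)$, then there is no
other weak solution.
\end{theorem}

Theorem~3 of \cite{ZaJu13} is the special case in which $n_0$ has additional
regularity, $\vec n_I\in H_0^1(\Omega)^3$, and uniqueness is asserted among the weak
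solutions in $L^\infty(0,T;W^{1,4}(\Omega))^3$.

\begin{proof}
Let $P_R$ denote the nearest-point projection of $\R^3$ onto the closed ball of radius
$R$ about the origin. Note that $P_R\vec v$ is Lipschitz continuous in $(R,\vec v)$.

{\em Step 1: A truncated problem.}
The map $\vec v\mapsto\vec b[P_\kappa\vec v]$ is bounded and Lipschitz on $\R^3$.
Since $n_0\ge\delta$, the field
$\vec b_\rho=\vec b[P_\kappa(\vec\rho/n_0)]$ is uniformly bounded and depends
continuously on $\vec\rho$ in $L^2(\Omega_T)^3$. The principal part of
$$
  a_\rho(\vec u,\vec z) = \int_\Omega\big(D_s\vec u+\vec u\,\pa_s V
  + \vec b_\rho\wedge D_s\vec u\big)\cdot D_s\vec z\,dx
$$
satisfies $(\vec\xi_s+\vec b_\rho\wedge\vec\xi_s)\cdot\vec\xi_s=|\xi|^2$.
Lemma~\ref{lem.ex} with $f_\rho=0$ therefore yields $\vec n\in W^3$ such that
$\vec n(0)=\vec n_I$ and
\begin{equation}\label{weakK}
  \langle\pa_t\vec n,\vec z\rangle + \int_\Omega\vec K_s\cdot D_s\vec z\,dx = 0
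  \quad\mbox{for all }\vec z\in H_0^1(\Omega)^3\mbox{ and a.e.\ }t.
\end{equation}
Here $\vec K_s$ is given by \eqref{K} with $\vec b=\vec b[P_\kappa(\vec n/n_0)]$,
which is parallel to $\vec n$.

{\em Step 2: Comparison of $|\vec n|$ and $\kappa n_0$.}
Set
$$
  w = (|\vec n|-\kappa n_0)^+, \qquad \vec z = \vec n-P_{\kappa n_0}\vec n.
$$
Then $\vec z$ is a nonnegative multiple of $\vec n$, $|\vec z|=w$, and $w(0)=0$.
The pair $(-\kappa w,\vec z)$ is the gradient of
$H(r,\vec v)=\frac12((|\vec v|-\kappa r)^+)^2$ at $(n_0,\vec n)$. This gradient is
Lipschitz on $U=[\delta,\infty)\times\R^3$ and vanishes on
$U_0=[\delta,\infty)\times\{0\}$, so Lemma~\ref{lem.chain} applies. Using
\eqref{weakK} and \eqref{eq.n0}, and then Lemma~\ref{lem.kato}, we obtain
\begin{align*}
  \frac12\,\frac{d}{dt}\int_\Omega w^2dx
  &= -\int_\Omega\vec K_s\cdot D_s\vec z\,dx
  + \kappa\int_\Omega(\na n_0+n_0\na V)\cdot\na w\,dx \\
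  &\le -\int_\Omega\big(\na(|\vec n|-\kappa n_0)+(|\vec n|-\kappa n_0)\na V\big)
  \cdot\na w\,dx \\
  &= -\int_\Omega(\na w+w\na V)\cdot\na w\,dx.
\end{align*}
This is \eqref{gron}. Hence $w=0$, which is \eqref{cone}. In particular,
$\vec b=\vec b[\vec n/n_0]$, and Lemma~\ref{lem.hel} turns \eqref{weakK} into
\eqref{weak}.

{\em Step 3: Uniqueness.}
Let $\vec u$ and $\vec v$ be weak solutions with $\na\vec u\in L^4(\Omega_T)$, and put
$\vec y=\vec u-\vec v$. The quotients $\vec u/n_0$ and $\vec v/n_0$ lie in a closed ball
of radius less than one, so $|\vec b[\vec u/n_0]-\vec b[\vec v/n_0]|\le c|\vec y|$.
Ladyzhenskaya's inequality $\|\phi\|_4^2\le c\|\phi\|_2\|\na\phi\|_2$ for
$\phi\in H_0^1(\Omega)$ shows that $W\subset L^4(\Omega_T)$, whence
$|D\vec u|\in L^4(\Omega_T)$. Together with \eqref{kato}, it also gives
$\|\vec y\|_4^2\le c\|\vec y\|_2\|D\vec y\|_2$.

By Lemma~\ref{lem.hel}, both solutions satisfy \eqref{weakK} with their respective
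untruncated coefficients. We subtract these equations and test with $\vec y$. As
$(\vec b[\vec v/n_0]\wedge D_s\vec y)\cdot D_s\vec y=0$, we find that
\begin{align*}
  \frac12\,\frac{d}{dt}\|\vec y\|_2^2+\|D\vec y\|_2^2
  &= -\int_\Omega\big(\vec y\,\pa_s V
  + (\vec b[\vec u/n_0]-\vec b[\vec v/n_0])\wedge D_s\vec u\big)\cdot D_s\vec y\,dx \\
  &\le c\|\vec y\|_2\|D\vec y\|_2
  + c\|D\vec u\|_4\|\vec y\|_2^{1/2}\|D\vec y\|_2^{3/2} \\
  &\le \|D\vec y\|_2^2 + c\big(1+\|D\vec u\|_4^4\big)\|\vec y\|_2^2.
\end{align*}
The factor $1+\|D\vec u\|_4^4$ is integrable in time and $\vec y(0)=0$, so $\vec y=0$
by Gronwall's lemma.
\end{proof}

\subsection{Long-time decay of the solutions}\label{sec.long}

A different choice of $\vec z$ in Lemma~\ref{lem.kato} gives the decay of the spin
vector. Let $\Lambda>0$ be the first Dirichlet eigenvalue of $-\Delta$ on $\Omega$.

\begin{theorem}\label{thm.long}
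Let $(n_0,V)$ be as in Proposition~\ref{prop.n0}, let $\vec n$ be a weak solution to
\eqref{eq.n}, \eqref{bic.n}, and let $2\le p<\infty$. Then
$$
  \|\vec n(t)\|_p \le e^{-\alpha t}\|\vec n_I\|_p\quad\mbox{for }t\in(0,T), \qquad
  \alpha = \frac{p-1}{p}\left(\frac{4\Lambda}{p}-\Gamma\right),
$$
where $\Gamma=\sup_{\Omega_T}\Delta V$. The estimate also holds with
$\Gamma=2\sqrt\Lambda\,\|\na V\|_{L^\infty(\Omega_T)}$ if this number is less than
$4\Lambda/p$.
\end{theorem}

\begin{proof}
Since $|\vec n|\le M$, Lemma~\ref{lem.chain} applies to $H(\vec v)=|\vec v|^p/p$ on a
ball, with $U_0=\{0\}$. Put $\phi=|\vec n|^{p/2}$. Lemmas~\ref{lem.hel} and
\ref{lem.kato} with $\vec z=|\vec n|^{p-2}\vec n$ yield
\begin{align*}
  \frac1p\,\frac{d}{dt}\int_\Omega\phi^2dx
  &\le -\int_\Omega(\na|\vec n|+|\vec n|\na V)\cdot\na|\vec n|^{p-1}dx \\
  &= -\frac{p-1}{p}\int_\Omega\Big(\frac4p|\na\phi|^2+2\phi\na V\cdot\na\phi\Big)dx.
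\end{align*}
For the first choice of $\Gamma$, an integration by parts gives
$2\int_\Omega\phi\na V\cdot\na\phi\,dx\ge-\Gamma\|\phi\|_2^2$. For the second one, the
Poincar\'e inequality $\Lambda\|\phi\|_2^2\le\|\na\phi\|_2^2$ bounds the same integral
from below by $-\Gamma\Lambda^{-1}\|\na\phi\|_2^2$. In both cases, the Poincar\'e
inequality then leads to $\frac{d}{dt}\|\phi\|_2^2\le-p\alpha\|\phi\|_2^2$. Since
$\|\phi\|_2^2=\|\vec n\|_p^p$, the estimate follows.
\end{proof}

The rate $\alpha$ is positive when $\Delta V$ or $\na V$ is small, which is
\cite[Theorem 5]{ZaJu13}. Letting $p\to\infty$ with the first choice of $\Gamma$
gives the $L^\infty$ estimate of \cite[Proposition 7]{ZaJu13}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{99}

\bibitem{ADO14} W.~Arendt, D.~Dier, and E.~M.~Ouhabaz. Invariance of convex sets for
non-autonomous evolution equations governed by forms. {\em J. London Math. Soc.} 89
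(2014), 903--916.

\bibitem{Ces23} A.~\v{C}e\v{s}\'{\i}k. Convex hull property for elliptic and parabolic
systems of PDE. arXiv:2311.16949, 2023.

\bibitem{DIP20} G.~Di Fratta, M.~Innerberger, and D.~Praetorius. Weak-strong uniqueness
for the Landau-Lifshitz-Gilbert equation in micromagnetics. arXiv:1910.04630, 2019.

\bibitem{Gaj85} H.~Gajewski. On existence, uniqueness and asymptotic behavior of
solutions of the basic equations for carrier transport in semiconductors.
{\em Z. Angew. Math. Mech.} 65 (1985), 101--108.

\bibitem{GiTr01} D.~Gilbarg and N.~Trudinger. {\em Elliptic Partial Differential
Equations of Second Order}. Springer, Berlin, 2001.

\bibitem{HoJu19} P.~Holzinger and A.~J\"ungel. Large-time asymptotics for a matrix spin
drift-diffusion model. arXiv:1908.10096, 2019.

\bibitem{JNS15} A.~J\"ungel, C.~Negulescu, and P.~Shpartko. Bounded weak solutions to a
matrix drift-diffusion model for spin-coherent electron transport in semiconductors.
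{\em Math. Models Methods Appl. Sci.} 25 (2015), 929--958.

\bibitem{Kat72} T.~Kato. Schr\"odinger operators with singular potentials.
{\em Israel J. Math.} 13 (1972), 135--148.

\bibitem{Mel14} C.~Melcher. Chiral skyrmions in the plane. {\em Proc. R. Soc. A} 470
(2014), 20140394.

\bibitem{Sim87} J.~Simon. Compact sets in the space $L^p(0,T;B)$.
{\em Ann. Mat. Pura Appl.} 146 (1987), 65--96.

\bibitem{ToSh09} I.~V.~Tokatly and E.~Ya.~Sherman. Diffusive and precessional spin
dynamics in a two-dimensional electron gas with disorder: a gauge theory view.
arXiv:0910.0951, 2009.

\bibitem{Zam13} N.~Zamponi. {\em Quantum Fluid Models for Electron Transport in
Graphene}. PhD thesis, Universit\`a di Firenze, 2013.

\bibitem{Zam14} N.~Zamponi. Analysis of a drift-diffusion model with velocity saturation
for spin-polarized transport in semiconductors. arXiv:1402.6230, 2014.

\bibitem{ZaJu13} N.~Zamponi and A.~J\"ungel. Two spinorial drift-diffusion models for
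quantum electron transport in graphene. {\em Commun. Math. Sci.} 11 (2013), 807--830;
arXiv:1905.10186.

\bibitem{Zei90} E.~Zeidler. {\em Nonlinear Functional Analysis and its Applications
II/A: Linear Monotone Operators}. Springer, New York, 1990.

\end{thebibliography}

\end{document}
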